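\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\DeclareMathOperator{\Comp}{Comp}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture}{Conjecture}

\begin{document}
\begin{center}
{\Large\bf A short proof of negative edge correlation\\[2pt]
in complete bipartite graphs}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Cao and Fu showed that any two edges of $K_{m,n}$, where $m,n\geq2$, are
strictly negatively correlated in a uniform forest and in a uniform
connected spanning subgraph. We give short proofs of both theorems. The
forest inequality comes from deleting the first edge of a path, and needs
no enumeration formula. The connected-subgraph inequality comes from
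explicit bounds on two signed counts.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. It is classical that the
presence of one edge in a uniform spanning tree cannot make another edge
more likely. The corresponding statements for forests and for connected
subgraphs are open in general.

Let $\mathcal F(G)$ be the family of acyclic spanning subgraphs of a graph
$G$, called its \emph{forests}, and let $\mathcal C(G)$ be the family of
connected spanning subgraphs. Put $i(G)\coloneqq|\mathcal F(G)|$ and
$j(G)\coloneqq|\mathcal C(G)|$. A subscript lists edges that are required
to be present. For example, $i_{ef}(G)$ is the number of forests containing
$e$ and $f$.

\begin{conjecture}[\cite{GW}, Conjecture~1.1]
Any two distinct edges $e,f$ of a graph $G$ satisfy
\[
 i_{ef}(G)i(G)\leq i_e(G)i_f(G),\qquad j_{ef}(G)j(G)\leq j_e(G)j_f(G).
\]
\end{conjecture}

The forest inequality goes back to Kahn \cite{Kahn} and to P.~Winkler; see
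\cite{Pemantle}. Cao and Fu \cite[Theorems~1.1 and~1.2]{CF} settled both
inequalities, in strict form, for complete bipartite graphs. Our purpose is
to give simpler proofs of their two theorems.

\begin{theorem}[Cao and Fu]\label{thm:forest}
If $m,n\geq2$ and $e,f$ are distinct edges of $K_{m,n}$, then
\[
 i_{ef}(K_{m,n})\,i(K_{m,n})<i_e(K_{m,n})\,i_f(K_{m,n}).
\]
\end{theorem}

\begin{theorem}[Cao and Fu]\label{thm:connected}
If $m,n\geq2$ and $e,f$ are distinct edges of $K_{m,n}$, then
\[
 j_{ef}(K_{m,n})\,j(K_{m,n})<j_e(K_{m,n})\,j_f(K_{m,n}).
\]
\end{theorem}

On general graphs the conjectured inequalities are known up to a constant
factor. For forests, Br\"and\'en and Huh \cite{BH} obtained the factor $2$,
which Leake and Li \cite{LL} lowered to $4/3$. For connected subgraphs, Tang
and Zhang \cite{TZbounds} obtained $10/9$. The factor $1$ holds for
series-parallel graphs, and hence for $K_{2,n}$, by work of Semple and Welsh
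\cite{SW}.

On complete graphs, the forest inequality is due to Stark \cite{Stark} for
large orders and to Gupta \cite{Gupta} for all orders. The
connected-subgraph inequality is due to Tang and Zhang \cite{TZcomplete} for
large orders and to \c{C}i\c{c}eksiz and Ravichandran \cite{CR} for all
orders. Tang and Zhang \cite{TZregular} also cover connected subgraphs of
$K_{n,n}$ for large $n$. To our knowledge, \cite{CF} contains the only
earlier proofs of Theorems~\ref{thm:forest} and~\ref{thm:connected}.

Section~\ref{sec:forest} proves Theorem~\ref{thm:forest}. The recurrences
used there, and the algebra that deduces the theorem from them, are those of
\cite[Section~3.2]{CF}. Cao and Fu extract the recurrences from an explicit
formula, which they prove by a signed enumeration of directed graphs and
permutations. We obtain them directly by deleting one edge, so that the
formula and the enumeration are not needed.

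Section~\ref{sec:connected} proves Theorem~\ref{thm:connected}. Cao and Fu
fix the subgraph outside the four endpoints and prove an inequality for
every such subgraph. This requires comparing nine products and solving
several optimization problems in real variables. We keep their device of
deleting endpoints and factoring over components
\cite[Proposition~2.2 and Section~4.1]{CF}, but we bound two signed totals
separately and compare them only at the end. When the smaller part has at
most four vertices, we evaluate these totals exactly. Bridges play a role
similar to the one they have in \cite{CR}, and estimates of whole-graph
counts were used asymptotically in \cite{TZcomplete}. Neither of our proofs
needs a preliminary section reducing to disjoint edges. We do not reprove
the additional conditional statement \cite[Corollary~4.6]{CF}.

Throughout, $m,n\geq2$, and the parts of $K_{m,n}$ are $L$ and $R$, with
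$|L|=m$ and $|R|=n$. We drop the argument $K_{m,n}$ from all counts. By
symmetry, $i_e=i_f$ and $j_e=j_f$. The set of components of a graph $H$ is
denoted by $\Comp(H)$.

\section{The uniform forest measure}\label{sec:forest}

\subsection{Forest recurrences}

For $1\leq p\leq m$ and $1\leq q\leq n$, fix $p$ vertices of $L$ and $q$
vertices of $R$, and call them \emph{roots}. Two roots are \emph{joined} in
a forest if they lie in the same component. Let $s_{p,q}$ be the number of
forests with no joined pair of roots. Let $t_{p,q}$ be the number in which a
prescribed root of $L$ and a prescribed root of $R$ form the only joined
pair. These numbers do not depend on the vertices chosen. We set them equal
to zero if $p>m$ or $q>n$.

\begin{lemma}\label{lem:switch}
The number of forests whose only joined pair consists of two prescribed
roots of $L$ is $(n-q)t_{p,q+1}$. For two prescribed roots of $R$, it is
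$(m-p)t_{p+1,q}$. Moreover,
\begin{align}
 t_{p,q}&=s_{p,q}+(m-p)(n-q)t_{p+1,q+1},\label{eq:ts}\\
 t_{p,q}&=(n+1)t_{p+1,q}-(n-q)t_{p+1,q+1}&&(p<m),\label{eq:left}\\
 t_{p,q}&=(m+1)t_{p,q+1}-(m-p)t_{p+1,q+1}&&(q<n).\label{eq:right}
\end{align}
\end{lemma}

\begin{proof}
Let $u,w$ be the only joined pair, with $u\in L$, and delete the first edge
$uv$ of the path from $u$ to $w$. If $v=w$, no joined pair remains.
Otherwise $v$ is one of the $n-q$ non-roots of $R$, and once $v$ is declared
a root, the only joined pair is $v,w$. In both cases, adding $uv$ is the
inverse operation. For $w\in L$, this proves the first assertion, and the
second is symmetric. For $w\in R$, it then gives \eqref{eq:ts}.

We prove \eqref{eq:left} and \eqref{eq:right} together, by downward
induction on $p+q$. By symmetry, we need only carry out the step for
\eqref{eq:left}. In a forest counted by $s_{p,q}$, a further vertex of $L$
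is joined to no root, to one root of $R$, or to one root of $L$. Hence,
\[
 s_{p,q}=s_{p+1,q}+q\,t_{p+1,q}+p(n-q)t_{p+1,q+1}.
\]
Eliminating $s_{p,q}$ and $s_{p+1,q}$ by \eqref{eq:ts}, we obtain
\[
 t_{p,q}=(q+1)t_{p+1,q}
   +(n-q)\bigl[m\,t_{p+1,q+1}-(m-p-1)t_{p+2,q+1}\bigr].
\]
For $q=n$, this is \eqref{eq:left}. For $q<n$, the bracket equals
$t_{p+1,q}-t_{p+1,q+1}$ by \eqref{eq:right} at $(p+1,q)$, and
\eqref{eq:left} follows again.
\end{proof}

Write $s_k\coloneqq s_{k,k}$ and $t_k\coloneqq t_{k,k}$ for
$1\leq k\leq\min\{m,n\}$. The edgeless forest and \eqref{eq:ts} show that
$1\leq s_k\leq t_k$. At $p=q=k$, multiply \eqref{eq:left} by $m-k$ and
\eqref{eq:right} by $n-k$, and apply \eqref{eq:ts}. This gives
\begin{equation}\label{eq:same-side}
 (m-k)t_{k+1,k}=\frac{(m-k+1)t_k-s_k}{n+1},\qquad
 (n-k)t_{k,k+1}=\frac{(n-k+1)t_k-s_k}{m+1}.
\end{equation}
These identities remain true for $k=m$ and $k=n$, respectively, since then
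$s_k=t_k$. For $k\geq2$, we apply \eqref{eq:left}, \eqref{eq:right} and
\eqref{eq:same-side} in turn to get
\begin{equation}\label{eq:diagonal}
\begin{aligned}
 t_{k-1}&=(n+1)\bigl[(m+1)t_k-(m-k)t_{k+1,k}\bigr]-(n-k+1)t_k\\
        &=(mn+2k-1)t_k+s_k.
\end{aligned}
\end{equation}

\subsection{Proof of Theorem~\ref{thm:forest}}

Choose distinct $a,c\in L$ and distinct $b,d\in R$, and put
$\Sigma\coloneqq m+n+2$ and $\Pi\coloneqq(m+1)(n+1)$. Taking $a,b$ as roots
gives $i=s_1+t_1$, and deleting $ab$ gives $i_e=s_1$. By
\eqref{eq:diagonal} and \eqref{eq:ts},
\begin{equation}\label{eq:one-edge}
 t_1=(mn+3)t_2+s_2,\qquad i_e=\Sigma t_2+s_2,\qquad i=(\Pi+4)t_2+2s_2.
\end{equation}

Now take $a,b,c,d$ as roots. Up to symmetry, $\{e,f\}$ is one of the three
pairs below. Deleting $e$ and $f$ is a bijection from the forests containing
them onto the forests that have either no joined pair of roots, or exactly
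one, taken from the corresponding list:
\[
\begin{array}{c|ccc}
 \{e,f\}&\{ab,ad\}&\{ab,cb\}&\{ab,cd\}\\ \hline
 \text{joined pair}&\ cb,\ cd,\ ac\ &\ ad,\ cd,\ bd\ &\ ad,\ cb,\ ac,\ bd
\end{array}
\]
In all three cases, Lemma~\ref{lem:switch} and \eqref{eq:same-side} yield
\[
 i_{ef}\leq s_2+2t_2+(n-2)t_{2,3}+(m-2)t_{3,2}
 =\frac{\Sigma(\Sigma-2)t_2+(\Pi-\Sigma)s_2}{\Pi}.
\]
Combine this with \eqref{eq:one-edge} and expand, using
$\Pi-2\Sigma+4=(m-1)(n-1)$ and $\Pi-\Sigma+4=mn+3$. The result is
\[
 \Pi\,(i_e^2-i\,i_{ef})\geq
 (m-1)(n-1)\bigl(2\Sigma t_2^2-s_2t_1\bigr)+4s_2t_1.
\]
The last term is positive, and $t_1\leq(mn+4)t_2$. It therefore suffices to
show that
\[
 (mn+4)s_2\leq2\Sigma t_2.
\]
If $\min\{m,n\}=2$, this holds because $mn+4<2\Sigma$. Otherwise,
\eqref{eq:diagonal} and \eqref{eq:ts} give
\[
 t_2=(mn+5)t_3+s_3\geq(mn+4)t_3,\qquad
 s_2=(2m+2n+1)t_3+s_3\leq2\Sigma t_3,
\]
and the required inequality follows.\qed

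\section{The uniform connected-subgraph measure}\label{sec:connected}

Let $\sigma_e(G)$ be $1$ if $e\in E(G)$ and $-1$ otherwise. For distinct
edges $e,f$, define
\[
 B\coloneqq\sum_{G\in\mathcal C(K_{m,n})}\sigma_e(G)=2j_e-j,\qquad
 D\coloneqq\sum_{G\in\mathcal C(K_{m,n})}\sigma_e(G)\sigma_f(G)
   =4j_{ef}-4j_e+j.
\]
Then $B^2-jD=4(j_ej_f-j\,j_{ef})$, so Theorem~\ref{thm:connected} asserts
that $jD<B^2$. Put
\[
 M\coloneqq2^m-1,\qquad N\coloneqq2^n-1.
\]
There are $M^n$ spanning subgraphs with no isolated vertex in $R$. They
include all connected ones and at least one disconnected one, so $j<M^n$.
We shall see that $B>0$. Thus, it is enough to prove
\begin{equation}\label{eq:goal}
 M^nD\leq B^2.
\end{equation}

For a component $U$ of a subgraph of $K_{m,n}$, put
$x_U\coloneqq2^{|V(U)\cap R|}$ and $y_U\coloneqq2^{|V(U)\cap L|}$. A vertex
outside $U$ can be attached to $U$ by a nonempty set of edges in $x_U-1$
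ways if it lies in $L$, and in $y_U-1$ ways if it lies in $R$.

\subsection{Counting bridges}

\begin{lemma}\label{lem:B}
We have $B\geq M^{n-1}$ and $B\geq M^{n-1}+N^{m-1}-Z$, where
\[
 Z\coloneqq\sum_{k=0}^{m-1}\binom{m-1}{k}\bigl(2^k+2^{m-1-k}-1\bigr)^{n-1}.
\]
\end{lemma}

\begin{proof}
Let $e=ab$, with $a\in L$. In the sum defining $B$, each connected graph $G$
without $e$ cancels against $G+e$. Hence, $B$ counts the connected spanning
subgraphs in which $e$ is a bridge. These are the graphs $G$ containing $e$
in which every component of $G-\{a,b\}$ is attached to exactly one of $a,b$.
Therefore,
\[
 B=\sum_J\ \prod_{U\in\Comp(J)}(x_U+y_U-2),
\]
where $J$ runs over the spanning subgraphs of $K_{m,n}-\{a,b\}$.

An isolated vertex of $J$ contributes the factor $1$. Let $r(J)$ be the
number of other components, and let $X(J)$ and $Y(J)$ be the products of
$x_U$ and of $y_U$ over them. Write each of their factors as
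$2+(x_U-2)+(y_U-2)$ and expand into nonnegative terms. The terms using no
$y_U-2$ sum to $X(J)$, those using no $x_U-2$ sum to $Y(J)$, and the only
term of both kinds is $2^{r(J)}$. Hence,
\[
 B\geq\sum_J\bigl(X(J)+Y(J)-2^{r(J)}\bigr).
\]
The product $X(J)$ has one factor $2$ for each non-isolated vertex of $J$ in
$R$. Choosing the neighbourhoods of the vertices of $R\setminus\{b\}$
independently gives $\sum_JX(J)=(1+2(2^{m-1}-1))^{n-1}=M^{n-1}$. Likewise,
$\sum_JY(J)=N^{m-1}$. Since $Y(J)\geq2^{r(J)}$, the first bound follows.

The $2^{r(J)}$ unions of nontrivial components of $J$ meet $L\setminus\{a\}$
in distinct sets $A$. For each such $A$, every vertex of $R\setminus\{b\}$
has its neighbourhood in $J$ contained in $A$ or disjoint from $A$. A given
set of size $k$ has this property for $(2^k+2^{m-1-k}-1)^{n-1}$ graphs $J$.
Thus, $\sum_J2^{r(J)}\leq Z$, which proves the second bound.
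\end{proof}

\subsection{The signed two-edge count}

\begin{lemma}\label{lem:D}
If $e$ and $f$ share an endpoint in $L$, then $D\leq M^{n-2}$. If they are
disjoint, then
\[
 D\leq M^{n-2}+N^{m-2}+2^{mn-m-n}.
\]
\end{lemma}

\begin{proof}
Write $e=ab$ and $f=cd$, where $b,d\in R$ are distinct and $a,c\in L$ may
coincide. Let $D_H$ be the contribution to $D$ of the graphs $G$ with
$G-\{b,d\}=H$. We need only consider the $M^{n-2}$ graphs $H$ with no
isolated vertex in $R$.

The graph $G$ is connected precisely when every component of $H$ is attached
to at least one of $b,d$, and some component is attached to both. So $D_H$
is the sum of $\sigma_e\sigma_f$ over the graphs in which every component is
attached to \emph{at least one} of $b,d$, minus the sum over those in which
every component is attached to \emph{exactly one}. Both sums factor over
$U\in\Comp(H)$, with the following factors:
\[
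\begin{array}{l|cc}
 &\text{at least one}&\text{exactly one}\\ \hline
 U\text{ contains neither }a\text{ nor }c&y_U^2-1&2(y_U-1)\\
 U\text{ contains one but not the other}&1&2-y_U\\
 U\text{ contains both}&-1&-2
\end{array}
\]
For the last two rows, note that a nonconstant product of signs sums to zero
over all subsets of a set of edges. Its sum over the nonempty subsets is
therefore minus its value at the empty set. For instance, if $U$ contains
$a$ but not $c$, the attachments to $b$ alone contribute $1$, while each of
the $y_U-1$ attachments to $d$ alone contributes $-1$.

Let $T$ be the set of components of $H$ containing neither $a$ nor $c$, and
put
\[
 P\coloneqq\prod_{U\in T}(y_U^2-1),\qquad Q\coloneqq\prod_{U\in T}2(y_U-1).
\]
Every $y_U$ is at least $2$, so a product of two factors $2-y_U$ is
nonnegative. The table gives
\begin{equation}\label{eq:DH}
 D_H=2Q-P\ \text{ if $a,c$ lie in one component of $H$},\qquad
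 D_H\leq P\ \text{ otherwise}.
\end{equation}
If $T=\varnothing$, then $P=Q=1$. If $T\ne\varnothing$, then
\begin{equation}\label{eq:PQ}
 P-2Q+1\geq Q-2\geq0.
\end{equation}
Indeed, $P/Q=\prod_{U\in T}(y_U+1)/2$ is at least $3$ unless the list of the
$y_U$ is $(2)$, $(2,2)$ or $(4)$. In these cases $(P,Q)$ is $(3,2)$, $(9,4)$
or $(15,6)$, and \eqref{eq:PQ} still holds. In particular, $2Q-P\leq1$ for
every $H$. For $a=c$, this gives $D\leq M^{n-2}$.

Now let $a\ne c$. The components of $J\coloneqq H-\{a,c\}$ split into the
set $S$ of those attached to $a$ or $c$, and the set $T$ above. The triples
$(J,S,T)$ that occur are exactly those in which every member of $S$ meets
$R$ and every member of $T$ meets $L$. This condition is unchanged if we
exchange $L$ with $R$ and $S$ with $T$. For such a triple, put
\[
 P'\coloneqq\prod_{U\in S}(x_U^2-1),\qquad
 Q'\coloneqq\prod_{U\in S}2(x_U-1).
\]
The triple arises from $P'$ graphs $H$, and exactly $Q'$ of them have $a$
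and $c$ in different components. By \eqref{eq:DH}, its contribution to $D$
is at most
\begin{equation}\label{eq:key}
 (P'-Q')(2Q-P)+Q'P\leq P'+P+QQ'.
\end{equation}
To verify \eqref{eq:key}, subtract the left side from the right side to get
\[
 (P-2Q+1)(P'-2Q'+1)-(Q-2)(Q'-2)+3.
\]
If $S$ and $T$ are nonempty, this is positive by \eqref{eq:PQ} and its
analogue for $P',Q'$. It equals $Q'+1$ if $T$ is empty, and $Q+1$ if $S$ is
empty.

It remains to sum the right side of \eqref{eq:key} over all triples. The sum
of $P'$ is the number of graphs $H$, namely $M^{n-2}$. By symmetry, the sum
of $P$ is $N^{m-2}$. For fixed $J$,
\[
 \sum_{S,T}QQ'=\prod_{U\in\Comp(J)}(2x_U+2y_U-4)
 \leq\prod_{U\in\Comp(J)}x_Uy_U=2^{m+n-4}.
\]
Here we used $(x_U-2)(y_U-2)\geq0$, which holds because either
$x_U,y_U\geq2$ or $\{x_U,y_U\}=\{1,2\}$. There are $2^{(m-2)(n-2)}$ graphs
$J$, so the sum of $QQ'$ over all triples is at most $2^{mn-m-n}$.
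\end{proof}

\subsection{Proof of Theorem~\ref{thm:connected}}

If $e$ and $f$ are adjacent, name the parts so that their common endpoint
lies in $L$. Then $M^nD\leq M^{2n-2}\leq B^2$ by Lemmas~\ref{lem:B}
and~\ref{lem:D}, which is \eqref{eq:goal}. From now on, $e=ab$ and $f=cd$
are disjoint, with $a,c\in L$, and we name the parts so that $m\leq n$.

\medskip\noindent\emph{Case 1: $m\geq5$.}
Put $V\coloneqq N^{m-1}$ and $\Omega\coloneqq2^{(m-1)n}$. We claim that
\begin{equation}\label{eq:VZ}
 V-2Z\geq\Omega/2.
\end{equation}
For $n=5$, we have $V=923521$ and
$Z=2\cdot16^4+8\cdot9^4+6\cdot7^4=197966$, so
$V-2Z=527589>2^{19}$. For $n\geq6$, Bernoulli's inequality gives
$V/\Omega\geq1-(m-1)2^{-m}\geq7/8$. Also,
$2^k+2^{m-1-k}-1\leq2^{m-2}+1\leq\frac9{16}2^{m-1}$ for $0<k<m-1$.
Separating the two extreme terms of $Z$, we obtain
\[
 Z/\Omega\leq2^{2-m}+(9/16)^{n-1}\leq1/8+1/16.
\]
This proves \eqref{eq:VZ}.

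Since $m\leq n$, we have $M\leq N$ and $(1-2^{-n})^m\geq(1-2^{-m})^n$. The
latter inequality says that $V\geq M^n/N$. Hence,
$(V-Z)^2\geq V(V-2Z)\geq M^n(V-2Z)/N$. Squaring the bound
$B\geq M^{n-1}+(V-Z)$ of Lemma~\ref{lem:B} now gives
\[
 \frac{B^2}{M^n}\geq M^{n-2}+\frac{2(V-Z)}M+\frac{V-2Z}N
 \geq M^{n-2}+N^{m-2}+\frac{2(V-2Z)}M.
\]
By \eqref{eq:VZ}, the last term exceeds $\Omega/2^m=2^{mn-m-n}$. Thus,
Lemma~\ref{lem:D} yields \eqref{eq:goal}.

\medskip\noindent\emph{Case 2: $m\leq4$.}
We compute $B$ and $D$ exactly. For a partition $\pi$ of $L$ with $|\pi|$
blocks, put $\mu_\pi\coloneqq(-1)^{|\pi|-1}(|\pi|-1)!$. By the formula for
the M\"obius function of the partition lattice
\cite[Example~3.10.4]{Stanley}, the sum of $\mu_\pi$ over all coarsenings
$\pi$ of a given partition is $1$ if that partition has one block, and $0$
otherwise.

Apply this to the partition of $L$ induced by the components of a spanning
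subgraph with no isolated vertex in $R$. It has one block precisely when the
subgraph is connected. It has $\pi$ as a coarsening precisely when the
neighbourhood of each vertex of $R$ is a nonempty subset of a block of
$\pi$. There are $\lambda_\pi\coloneqq\sum_{C\in\pi}(2^{|C|}-1)$ such
subsets. If $u\in L$ lies in the block $C$, the number of these subsets
containing $u$ minus the number avoiding $u$ is
$w_\pi(u)\coloneqq2^{|C|}-\lambda_\pi$. Therefore,
\[
 j=\sum_\pi\mu_\pi\lambda_\pi^n,\qquad
 B=\sum_\pi\mu_\pi w_\pi(a)\lambda_\pi^{n-1},\qquad
 D=\sum_\pi\mu_\pi w_\pi(a)w_\pi(c)\lambda_\pi^{n-2}.
\]
The one-block partition contributes $M^n$, $M^{n-1}$ and $M^{n-2}$,
respectively. The other partitions are listed below, with the values of
$w_\pi$ in decreasing order of block size.
\[
\begin{array}{c|c|cc|cccc}
 \text{block sizes}&1,1&2,1&1,1,1&3,1&2,2&2,1,1&1,1,1,1\\ \hline
 \text{number of }\pi&1&3&1&4&3&6&1\\
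 \mu_\pi&-1&-1&2&-1&-1&2&-6\\
 \lambda_\pi&2&4&3&8&6&5&4\\
 w_\pi&0&0,-2&-1&0,-6&-2&-1,-3&-2
\end{array}
\]
With $k=n-2$, we obtain
\[
\begin{array}{c|c|c}
 m&B-M^{n-1}&D-M^{n-2}\\ \hline
 2&0&0\\
 3&8\cdot4^k-6\cdot3^k&2\cdot3^k\\
 4&48\cdot8^k+36\cdot6^k-120\cdot5^k+48\cdot4^k
  &-12\cdot6^k+44\cdot5^k-24\cdot4^k
\end{array}
\]
Put $\Gamma\coloneqq2(B-M^{n-1})-M(D-M^{n-2})$. Since
$B^2-M^nD=(B-M^{n-1})^2+M^{n-1}\Gamma$, inequality \eqref{eq:goal} holds
whenever $\Gamma\geq0$.

For $m=2$, we have $\Gamma=0$. For $m=3$, we have
$\Gamma=16\cdot4^k-26\cdot3^k$, which is positive for $k\geq2$. The
remaining graph $K_{3,3}$ has $(j,B,D)=(205,63,13)$, so
$jD=2665<3969=B^2$ directly. For $m=4$, we have $k\geq2$ and
\[
 \Gamma=12\cdot5^k\bigl(\psi(k)-75\bigr),\qquad
 \psi(k)\coloneqq8(8/5)^k+21(6/5)^k+38(4/5)^k.
\]
The function $\psi$ is convex, and $\psi(0)=67<75<1876/25=\psi(2)$. Hence,
$\psi(k)>75$ for all $k\geq2$, and the proof is complete.\qed

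\section*{Declaration of generative AI}
This manuscript was written by an AI system. No step of the proofs relies on
a computer calculation.

\end{document}
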